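\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mY}{\mathbf{Y}}
\newcommand{\gen}{\mathsf{g}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cR}{\check R}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Multispecies ASEP with integrable boundaries]{On a finite matrix product ansatz for the multispecies exclusion process with integrable open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82C22; 60K35; 82B23; 33D45}
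\keywords{Multispecies exclusion process; reflection equation; matrix product ansatz}

\begin{document}

\begin{abstract}
We consider the $N$-species Asymmetric Simple Exclusion Process with integrable open boundaries. We prove that its stationary distribution, whenever it is unique, is given by a matrix product ansatz on a quadratic algebra whose number of generators does not depend on the length of the system. Such an ansatz was predicted by Crampe, Finn, Mallick, Ragoucy and Vanicat for the boundaries that they found, and was known in special cases. Our proof applies to all Markovian solutions of the reflection equation and does not need their classification. The role of the boundary vectors is played by a linear functional on the abstract algebra. For the boundaries of Crampe, Finn, Ragoucy and Vanicat we also show that the partition function is a product with one factor for each independent current, and we express the factors and the currents through an algebra with at most $N+1$ generators.
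\end{abstract}

\maketitle

\section{Introduction and main results}

In the $N$-species Asymmetric Simple Exclusion Process (ASEP) with open boundaries, each of the sites $1,\dots,L$ carries a label from $\{1,\dots,N\}$, where $N\ge2$ and label $1$ may be read as a hole. Neighboring labels $ij$ turn into $ji$ at rate $1$ if $i>j$, and at rate $q\in[0,1)$ if $i<j$. A label $j$ turns into $i$ at rate $(1-q)B_{ij}$ at site $1$, and at rate $(1-q)\bar B_{ij}$ at site $L$. We choose the diagonal entries of $B$ and $\bar B$ so that the columns sum to zero. The law $P_t$ of the process is a vector in $V=(\CC^N)^{\otimes L}$, and Kolmogorov's equations read
\begin{equation}\label{Kol}
\frac{d}{dt}P_t=MP_t,\qquad M=(1-q)B_1+\sum_{k=1}^{L-1}\mathsf m_k+(1-q)\bar B_L .
\end{equation}
Here $\mathsf m$ generates the exchanges on two sites, and $\mathsf m_k$ is its copy on sites $k,k+1$.

Our subject is the stationary distribution $P$. For $N=2$, Derrida, Evans, Hakim and Pasquier \cite{DEHP} wrote it as a product of matrices that obey one quadratic relation, placed between vectors that obey one linear relation each. For larger $N$, a solution of this kind is expected when the boundaries are integrable in the sense of Sklyanin \cite{Skl}. Let
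\[
\cR(z)=I+\frac{1-z}{1-qz}\,\mathsf m .
\]
We call $B$ \emph{integrable} if there is an $N\times N$ matrix $K(x)$, analytic near $x=1$, with columns that sum to $1$, such that $K(1)=I$, $K'(1)=-2B$, and the reflection equation
\begin{equation}\label{RE}
\cR(y/x)K_1(y)\cR(xy)K_1(x)=K_1(x)\cR(xy)K_1(y)\cR(y/x)
\end{equation}
holds with $K_1=K\otimes I$. In the degenerate case $q=0$ we ask that $K$ solve \eqref{RE} for some $q\in(0,1)$. We call $\bar B$ integrable if relabeling $i\mapsto N+1-i$ turns it into an integrable left boundary.

Sasamoto and Wadati \cite{SW} and Crampe, Ragoucy and Vanicat \cite{CRV} proposed to obtain the matrix ansatz of an integrable chain from a vector $\mX(x)$ that satisfies the Zamolodchikov--Faddeev relations in the bulk and the Ghoshal--Zamolodchikov relations at the boundaries. To get finitely many generators, one requires that $\mX(x)$ be a Laurent polynomial. Some such restriction is essential, because with an auxiliary space of exponential size every nearest neighbor chain has a matrix product form \cite{KS}. The difficulty is that the truncated relations might force all weights to vanish.

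Crampe, Mallick, Ragoucy and Vanicat \cite[Section 5]{CMRV} asserted that the ansatz exists for all the integrable boundaries they found for $N=3$. Crampe, Finn, Ragoucy and Vanicat \cite[Section 5]{CFRV} stated the same expectation for their family of boundaries with arbitrary $N$. For $N=3$ this has been confirmed for two totally asymmetric models \cite{CEMRV} and for a left-permeable model \cite{AFR}. For general $N$ there is a solution for a particular choice of boundaries outside of that family \cite{FRV}. A separate line of work treats boundaries that conserve the number of particles in certain groups of species, where Koornwinder polynomials appear \cite{Uch,Can,CGGW,CMW,MV}. We consider here the chains without conserved quantities.

\subsection{Solution for integrable boundaries}
We do not look for matrices. Following Bryc and \'Swieca \cite{BS}, who treated the singular parameters for $N=2$, we work with an abstract algebra, its monomials in normal order, and a linear functional subject to a left and a right invariance condition. As they point out, for the ring this point of view goes back to \cite{DM}.

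Fix an integer $m\ge 1$. Let $\calM$ be the algebra generated by the $n=N(2m+1)$ coefficients of the Laurent polynomials $\mX_i(x)=\sum_{r=-m}^m\mX_{i,r}x^r$, $1\le i\le N$, with relations
\begin{align}
\mX_i(x)\mX_i(y)&=\mX_i(y)\mX_i(x),\label{ZF0}\\
\mX_i(x)\mX_j(y)-q\mX_j(y)\mX_i(x)&=(1-q)x\,\frac{\mX_j(y)\mX_i(x)-\mX_j(x)\mX_i(y)}{x-y},\qquad i>j.\label{ZF1}
\end{align}
We write $\calM_L$ for the span of products of $L$ generators, $\mX(x)$ for the column with entries $\mX_i(x)$, and $\mC(x)=\sum_i\mX_i(x)$.

The invariance conditions can be stated directly in terms of the rates. We refer to $k\in\{1,\dots,N-1\}$ as the \emph{cut} between species $k$ and $k+1$. For $0\le k<N$ define row vectors with entries
\[
\theta_k(j)=[j>k],\qquad B_k^+(j)=[j\le k]\sum_{i>k}B_{ij},\qquad B_k^-(j)=[j>k]\sum_{i\le k}B_{ij},
\]
where $[\,\cdot\,]$ is the indicator. Thus $B^\pm_k$ lists the rates of crossing the cut upwards and downwards, and $\theta_kB=B_k^+-B_k^-$. Let $\Lambda(x)$ and $\bar\Lambda(x)$ be the $N\times N$ matrices with rows
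\begin{equation}\label{Lambda}
\Lambda_k(x)=\theta_k+(1-x)B_k^++(1-x^{-1})B_k^-,\qquad
\bar\Lambda_k(x)=\theta_k-(1-x)\bar B_k^+-(1-x^{-1})\bar B_k^- .
\end{equation}
A linear functional $\varphi:\calM_L\to\CC$ is \emph{invariant} if for all $\mA\in\calM_{L-1}$ and $0\le k<N$,
\begin{align}
\varphi\big[\Lambda_k(x)\mX(x)\,\mA\big]&=\varphi\big[\Lambda_k(1/x)\mX(1/x)\,\mA\big],\label{W}\\
\varphi\big[\mA\,\bar\Lambda_k(x)\mX(x)\big]&=\varphi\big[\mA\,\bar\Lambda_k(1/x)\mX(1/x)\big].\label{V}
\end{align}
By Lemma \ref{L-K} below, these are the Ghoshal--Zamolodchikov relations.

\begin{theorem}\label{T1}
Suppose that $B$ and $\bar B$ are integrable and that the stationary distribution on $L$ sites is unique. Let $m=N-1$. Then there is an invariant functional $\varphi$ on $\calM_L$ with $\varphi[\mC(1)^L]\ne0$. For every such functional,
\begin{equation}\label{main}
P(\tau_1,\dots,\tau_L)=\frac{\varphi\left[\mX_{\tau_1}(1)\cdots\mX_{\tau_L}(1)\right]}{\varphi\left[\mC(1)^L\right]}.
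\end{equation}
\end{theorem}

For $q>0$ the bulk dynamics can rearrange the labels arbitrarily, so the uniqueness assumption just says that the one-site generator $B+\bar B$ has a single closed class. No further condition on the rates is needed.

The main point is that $m$ does not depend on $L$. By Proposition \ref{P-normal}, $\dim\calM_L=\binom{L+n-1}{n-1}$. So for fixed $N$, conditions \eqref{W} and \eqref{V} replace the $N^L$ equations $MP=0$ by a linear system of size polynomial in $L$. In particular, the matrix of probabilities $P(\tau_1,\dots,\tau_L)$ with rows $(\tau_1,\dots,\tau_k)$ and columns $(\tau_{k+1},\dots,\tau_L)$ has rank at most $\binom{k+n-1}{n-1}$.

To recover the usual form of the ansatz, let $\calM$ act on its quotient by the left ideal generated by the coefficients of $\bar\Lambda(x)\mX(x)-\bar\Lambda(1/x)\mX(1/x)$. Take for $|V\rangle$ the class of the identity and for $\langle W|$ the functional $\varphi$. All columns of the resulting matrices have finitely many non-zero entries, so no questions of convergence or associativity arise.

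Theorem \ref{T1} is proved in Section \ref{S2}. We show that the solutions of \eqref{RE} do not depend on $q$, so we may let $q$ tend to $1$ with $K(x)$ fixed. The sites decouple in this limit, and the bound on $m$ then comes from a count for a single site.

\subsection{Systems with one current}
We put cuts $k$ and $l$ in the same \emph{left block} if $\theta_kB=\theta_lB$, and in the same \emph{right block} if $\theta_k\bar B=\theta_l\bar B$. Let $\calG$ be the bipartite graph whose vertices are the blocks, with one edge for each cut, joining its left block to its right block. For $L\ge2$, the stationary current of the species above the cut $k$ is
\[
J_k=\Pr(\tau_1>k\ge\tau_2)-q\Pr(\tau_2>k\ge\tau_1).
\]
The same current crosses both boundaries, so $J_k$ is constant on each component of $\calG$.

When $\calG$ is connected, a smaller algebra suffices. Let $\calN$ be generated by $\gen_1,\dots,\gen_N$ and a central element $\hh$, all of degree one, with relations
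\begin{equation}\label{small}
\gen_i\gen_j=q\,\gen_j\gen_i+(1-q)\delta_{iN}\delta_{j1}\hh^2,\qquad i>j.
\end{equation}
Quadratic algebras of this type were studied in \cite{ADR}, and the case $N=3$ is used in \cite{Uch,AFR}. Put
\[
\mY_i(x)=\gen_i+(\delta_{iN}x+\delta_{i1}x^{-1})\hh,\qquad \mS(x)=\sum_i\mY_i(x),\qquad \mY=\mY(1),\qquad \mS=\mS(1).
\]

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, suppose that $\calG$ is connected. Up to a constant factor, there is exactly one non-zero linear functional $\psi$ on $\calN_L$ such that
\begin{equation}\label{WV-small}
\psi[(\theta_kB\mY-\hh)\mA]=0,\qquad \psi[\mA(\theta_k\bar B\mY+\hh)]=0
\end{equation}
for all cuts $k$ and all $\mA\in\calN_{L-1}$. We have $\psi[\mS^L]\ne0$, and
\begin{equation}\label{one}
P(\tau_1,\dots,\tau_L)=\frac{\psi[\mY_{\tau_1}\cdots\mY_{\tau_L}]}{\psi[\mS^L]},\qquad
J_k=(1-q)\frac{\psi[\hh\mS^{L-1}]}{\psi[\mS^L]} .
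\end{equation}
\end{theorem}

For $N=2$, the functionals with $\psi[\hh^L]\ne0$ and with $\psi[\hh^L]=0$ correspond to $\varphi_0$ and $\varphi_1$ of \cite{BS}. The \emph{partition function} of a system with one current is
\begin{equation}\label{Zone}
Z(x_1,\dots,x_L)=\psi[\mS(x_1)\cdots\mS(x_L)]/\psi[\mS^L].
\end{equation}

\subsection{Factorization and relation to Askey--Wilson polynomials}
A boundary from \cite{CFRV} is specified by labels $s_1\le s_2<f_2\le f_1$ with $s_1+f_1=s_2+f_2$, and by two parameters, which we write as $c\ge0$ and $d\in(-1,0]$. The off-diagonal entries of $(1+c)(1+d)B$ are as follows.
\[
\begin{array}{l|l}
\text{species } j&\text{transitions}\\\hline
j<s_1& j\to s_1\text{ at rate }c,\quad j\to f_1\text{ at rate }1\\
s_1\le j\le s_2& j\to s_1+f_1-j\text{ at rate }1\\
s_2<j<f_2& j\to s_2\text{ at rate }-cd,\quad j\to f_2\text{ at rate }1\\
f_2\le j\le f_1& j\to s_1+f_1-j\text{ at rate }-cd\\
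j>f_1& j\to s_1\text{ at rate }-cd,\quad j\to f_1\text{ at rate }-d
\end{array}
\]
There is a second variant in which the third line is omitted, so that the species between $s_2$ and $f_2$ are inert. Both variants are integrable by \cite{CFRV}. The matrix $K(x)-I$ is $\frac{1-x^2}{(1+cx)(1+dx)}$ times the generator in the table, with the rate $c$ in the first line replaced by $cx$ and the rate $-d$ in the last line replaced by $-d/x$. We call these boundaries \emph{standard}. A standard right boundary is the mirror image of a standard left boundary, with its own labels and with parameters $a,b$ in place of $c,d$.

Let $\Gamma$ be the set of cuts in a component of $\calG$, and merge the species that are not separated by a cut from $\Gamma$. For standard boundaries we will see that the merged process is an integrable ASEP with one current. Denote its partition function \eqref{Zone} by $Z^\Gamma$. Formula \eqref{one} for the merged processes gives all currents of the original one.

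\begin{theorem}\label{T3}
Suppose that both boundaries are standard and that the stationary distribution on $L$ sites is unique. Let $m$ be the number of components of $\calG$. Then there is exactly one invariant functional $\varphi$ on $\calM_L$ such that
\begin{equation}\label{product}
\varphi[\mC(x_1)\cdots\mC(x_L)]=\prod_\Gamma Z^\Gamma(x_1,\dots,x_L),
\end{equation}
and it satisfies \eqref{main}. If the factors are non-constant and distinct, then every invariant functional is a multiple of $\varphi$. If the chain is irreducible, then $m\le5$, whatever the value of $N$.
\end{theorem}

Factorizations of this kind were found in \cite{CMRV,CEMRV} for $N=3$ and $q=0$, and in \cite{CGGW} for boundaries with conserved quantities. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S3}.

\begin{example}
For $N=2$ and $abcdq^r\ne1$, $r=0,1,\dots$, it follows from \cite{USW} and \cite[Theorem 2]{BS} that \eqref{Zone} is proportional to
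\[
Z_{a,b,c,d}=\mathcal L_{a,b,c,d}\Big[\prod_{i=1}^L(x_i+x_i^{-1}+2t)\Big],
\]
where $\mathcal L_{a,b,c,d}$ is the orthogonality functional of the Askey--Wilson polynomials in the variable $t$. Now take $N=4$, the first variant with $s_1=s_2=2$, $f_2=f_1=4$ on the left, and its mirror image on the right. For generic parameters each cut is a component, and \eqref{product} is proportional to $Z_{a,b,0,d}\,Z_{a,b,c,d}\,Z_{0,b,c,d}$.
\end{example}

\begin{example}
For $N\ge3$ take $(s_1,f_1)=(2,N)$ on the left and $(1,N)$ on the right, in the second variant, with at most one inert species on each side. Then $\calG$ is connected. The left conditions in \eqref{WV-small} allow us to replace the first letter of a word by the rules
\[
\gen_1\to d\hh,\qquad \gen_2\to c\hh-cd\,\gen_N,\qquad \gen_i\to-cd\,\gen_{N+2-i}\quad(3\le i\le \tfrac{N+1}2).
\]
The right conditions allow us to replace the last letter by the rules
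\[
\gen_N\to(a+b)\hh-ab\,\gen_1,\qquad \gen_{N+1-i}\to-ab\,\gen_i\quad(2\le i\le \tfrac N2).
\]
Some rule applies to every ordered monomial other than $\hh^L$, and each rule moves back along the list $\hh,\gen_1,\gen_N,\gen_2,\gen_{N-1},\dots$. Together with \eqref{small}, this is a recursion without divisions for all stationary weights.
\end{example}

\section{Proof of Theorem \ref{T1}}\label{S2}

We start with a fact about the reflection equation, which is proved in Appendix \ref{App}. For constant solutions, independence of $q$ can be seen in Mudrov's classification \cite{Mud}. For standard boundaries, a related quotient formula is in \cite{CFRV}.

\begin{lemma}\label{L-K}
If $B$ is integrable, then $K(x)$ solves \eqref{RE} for every $q$, and $K(x)=\Lambda(1/x)^{-1}\Lambda(x)$.
\end{lemma}

In particular, $K$ is rational and $K(x)K(1/x)=I$. By symmetry, the matrix for the right boundary is $\bar K(x)=\bar\Lambda(x)^{-1}\bar\Lambda(1/x)$, with $\bar K'(1)=-2\bar B$.

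From now on $B$ and $\bar B$ are fixed, $q$ is a complex variable, and $q_0$ is its given value. Note that $B+\bar B$ has a single closed class, as two disjoint closed sets of species would give two disjoint closed sets of configurations.

Let $W$ be the group that permutes and inverts the variables $x=(x_1,\dots,x_L)$. Let $r_0$ and $r_L$ invert $x_1$ and $x_L$, and let $r_k$ swap $x_k,x_{k+1}$ for $0<k<L$. On rational functions with values in $V$ define
\begin{gather*}
(\sigma_0F)(x)=K_1(1/x_1)F(r_0x),\qquad (\sigma_LF)(x)=\bar K_L(x_L)F(r_Lx),\\
(\sigma_kF)(x)=\cR_k(x_k/x_{k+1})F(r_kx),\qquad 0<k<L.
\end{gather*}
We say that a function has \emph{degree at most $m$} in a variable if it is a Laurent polynomial in that variable with exponents in $[-m,m]$. We write $\langle F\rangle$ for the sum of the entries of $F$, and $x^0=(1,\dots,1)$.

\subsection{Normal order}
A monomial in the generators $\mX_{i,r}$ is in \emph{normal order} if the pairs $(i,r)$ are lexicographically non-decreasing.

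\begin{proposition}\label{P-normal}
For fixed $q$, the formula $F(x)=\varphi[\mX(x_1)\otimes\dots\otimes\mX(x_L)]$ is a bijection between the linear functionals on $\calM_L$ and the functions of degree at most $m$ in every variable that are fixed by $\sigma_1,\dots,\sigma_{L-1}$. The functional is invariant if and only if $F$ is also fixed by $\sigma_0$ and $\sigma_L$. Monomials in normal order are a basis of $\calM$.
\end{proposition}

\begin{proof}
Relations \eqref{ZF0} and \eqref{ZF1} are the entries $(i,i)$ and $(j,i)$ of
\begin{equation}\label{ZF}
\cR(y/x)\,\mX(x)\otimes\mX(y)=\mX(y)\otimes\mX(x).
\end{equation}
The sum of the entries $(i,j)$ and $(j,i)$ says that $\mX_i(x)\mX_j(y)+\mX_j(x)\mX_i(y)$ is symmetric in $x,y$. This follows by subtracting from \eqref{ZF1} its version with $x,y$ swapped. So the defining relations are equivalent to \eqref{ZF}, which gives the bijection. The second claim follows from Lemma \ref{L-K}.

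Each use of \eqref{ZF1} removes an inversion from the word of species, so monomials in normal order span $\calM$. For independence, fix a non-decreasing word $\tau$ and a Laurent polynomial $f$ of degree at most $m$ in every variable that is symmetric in $x_k,x_{k+1}$ whenever $\tau_k=\tau_{k+1}$. We need a functional with $F_\tau=f$ that vanishes on the words that are not rearrangements of $\tau$. Let
\[
T_k=q-\frac{x_k-qx_{k+1}}{x_k-x_{k+1}}(1-r_k).
\]
These Demazure--Lusztig operators satisfy the braid relations and preserve the bound on the degree. Relation \eqref{ZF1} reads $F_{\dots ij\dots}=T_kF_{\dots ji\dots}$ for $i>j$, and \eqref{ZF0} reads $T_kF_{\dots ii\dots}=qF_{\dots ii\dots}$. Put $F_{w\tau}=T_wf$, where $w$ is the shortest permutation that produces the word $w\tau$. The first relation holds by construction. If $r_k$ fixes $w\tau$, then $r_kw=wr_l$ for some $r_l$ that fixes $\tau$, so $T_kT_wf=T_wT_lf=qT_wf$.
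\end{proof}

\subsection{The inhomogeneous stationary vector}
The construction in this subsection is well known, compare \cite{Can,CGGW}. The matrix $\cR$ satisfies the Yang--Baxter equation and $\cR(z)\cR(1/z)=I$. Together with Lemma \ref{L-K}, this shows that $\sigma_0,\dots,\sigma_L$ satisfy the Coxeter relations of the affine Weyl group of type $C$. Its translations
\[
S_j=\sigma_{j-1}\cdots\sigma_1\sigma_0\sigma_1\cdots\sigma_{L-1}\sigma_L\sigma_{L-1}\cdots\sigma_j,\qquad 1\le j\le L,
\]
commute and generate a normal subgroup. They do not move $x$, so they are matrices with rational entries and with columns that sum to $1$. For example,
\begin{equation}\label{S1}
S_1=K_1\big(\tfrac1{x_1}\big)\,\cR_1\big(\tfrac1{x_1x_2}\big)\cdots\cR_{L-1}\big(\tfrac1{x_1x_L}\big)\,\bar K_L\big(\tfrac1{x_1}\big)\,\cR_{L-1}\big(\tfrac{x_L}{x_1}\big)\cdots\cR_1\big(\tfrac{x_2}{x_1}\big).
\end{equation}
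In general, $S_j$ is a product of $K_1(1/x_j)$, $\bar K_L(1/x_j)$ and matrices $\cR$ with arguments $x_i^{\pm1}/x_j$, $i\ne j$.

\begin{lemma}\label{L-Psi}
There is a rational function $\Psi(x,q)$ with $\langle\Psi\rangle=1$ that is fixed by all $\sigma_k$. It is holomorphic at $(x^0,q_0)$, where it equals $P$. Every rational $F$ that is fixed by all $\sigma_k$ equals $\langle F\rangle\Psi$, and $\langle F\rangle$ is $W$-invariant. The last statement also holds with $q=q_0$ fixed.
\end{lemma}

\begin{proof}
By \eqref{S1}, $S_1=I$ when $x_1=1$. So $H=(S_1-I)/(x_1-1)$ is holomorphic at $(x^0,q_0)$, and differentiation of \eqref{S1} gives $H=2M/(1-q)$ at $x=x^0$. Since $P$ is unique, the map $F\mapsto HF+\langle F\rangle P$ is invertible near $(x^0,q_0)$. Let $\Psi$ be the preimage of $P$. The columns of $H$ sum to zero, so $\langle\Psi\rangle=1$, and $\Psi$ spans the kernel of $H$.

The vector $S_j\Psi$ is in this kernel and has sum $1$, so it equals $\Psi$. By normality $\sigma_k\Psi$ is fixed by all $S_j$, so it equals $\Psi$ as well. Finally, $\langle\sigma_kF\rangle(x)=\langle F\rangle(r_kx)$.
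\end{proof}

It remains to clear the denominator of $\Psi$ with a bound on the degree.

\subsection{Reduction to one site near $q=1$}
At $q=1$, the matrix $\cR(z)$ with $z\ne1$ is the flip of the two factors, and it is holomorphic in $(z,q)$ there, also at $z=0,\infty$. Hence at $q=1$ the matrix $S_j$ acts only on site $j$, as $s(x_j)$, where
\[
s(z)=K(1/z)\bar K(1/z)=I+2(z-1)(B+\bar B)+O((z-1)^2).
\]
The generator $B+\bar B$ has a simple eigenvalue $0$, and its other eigenvalues have negative real parts. So for real $z\ne1$ close to $1$, the matrix $s(z)$ has a simple eigenvalue $1$, with eigenvector $v(z)$ of sum $1$. Its other eigenvalues are either all inside or all outside the unit circle. Fix distinct $\xi_2,\dots,\xi_L>1$ so close to $1$ that this holds at all $\xi_j^{\pm1}$, and that $K,\bar K$ are regular at these points.

We write $z=x_1$, $u=z+1/z$, $x'=(x_2,\dots,x_L)$ and $\FF=\CC(x',q)$. Let $\rho\in\CC^N$ be the marginal of $\Psi$ at site $1$. Let $O$ be a union of small open discs centered at the points $\xi_j+1/\xi_j$, and let $\Omega$ be the compact set of $z\in\CC\cup\{\infty\}$ with $u\notin O$.

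\begin{lemma}\label{L-local}
If the discs are small enough, then for $(x',q)$ near $(\xi,1)$:
\begin{enumerate}
\item $\Psi$ is holomorphic where $u\in O$;
\item for $z\in\Omega$ we have $\Psi=G\rho$, where $G(z,x',q)$ is a holomorphic matrix, and at $q=1$ we have $Gw=w\otimes v(x_2)\otimes\dots\otimes v(x_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) First let $z$ be near $\xi_2$. In the product $S_1S_2$ the factors $\cR_1(x_2/x_1)$ and $\cR_1(x_1/x_2)$ are adjacent and cancel. So the linear map
\[
F\mapsto\big((S_1S_2-I)F,\ (S_3-I)F,\dots,(S_L-I)F,\ \langle F\rangle\big)
\]
is holomorphic at $(z,x',q)=(\xi_2,\xi,1)$. It is injective at this point, because $1$ is a simple eigenvalue of $s(\xi_2)\otimes s(\xi_2)$ and of each $s(\xi_j)$. Thus it has a holomorphic left inverse nearby. It sends $\Psi$ to a constant, so $\Psi$ is holomorphic.

For $z$ near $\xi_j^{\pm1}$, use $\sigma_2,\dots,\sigma_L$ to bring $x_j^{\pm1}$ to the second position. This multiplies $\Psi$ by an invertible matrix that depends only on $(x',q)$ and is holomorphic at $(\xi,1)$. Then repeat the argument.

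(2) Let $\mathcal TF$ consist of $(S_j-I)F$ for $j\ge2$ and of the marginal of $F$ at site $1$. This map is holomorphic for $z\in\Omega$. At $(x',q)=(\xi,1)$ it is injective and does not depend on $z$. Let $\mathcal A$ be a left inverse of it at that point. Then $\mathcal A\mathcal T$ is close to the identity, uniformly on $\Omega$, and we can take $Gw=(\mathcal A\mathcal T)^{-1}\mathcal A(0,\dots,0,w)$. At $q=1$ this has the stated form, since $\mathcal T$ sends $w\otimes v(x_2)\otimes\dots\otimes v(x_L)$ to $(0,\dots,0,w)$.
\end{proof}

\begin{lemma}\label{L-count}
There is a non-zero $p\in\FF[u]$ such that $p\Psi$ has degree at most $N-1$ in $z$.
\end{lemma}

\begin{proof}
Fix $(x',q)$ near $(\xi,1)$. We have
\[
\Psi(x_2,\dots,x_L,z)=\cR_{L-1}(x_L/z)\cdots\cR_1(x_2/z)\,G\rho .
\]
So the marginal of this vector at site $L$ is $E(z)\rho(z)$, where $E$ is an $N\times N$ matrix that is holomorphic on $\Omega$ and equals $I$ at $q=1$. Let $A(z)$ be the $(2N-1)\times N$ matrix with rows $\Lambda_k(z)$, $0\le k<N$, and $\bar\Lambda_k(z)E(z)$, $1\le k<N$. Since $\sigma_0$ and $\sigma_L$ fix $\Psi$,
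\begin{equation}\label{system}
\begin{pmatrix}A(z)&-A(1/z)\\ \theta_0&0\end{pmatrix}
\begin{pmatrix}\rho(z)\\ \rho(1/z)\end{pmatrix}
=\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
Let $\Delta(z)$ be the determinant of this system. By Cramer's rule, $\Delta$ and the entries of $\Delta\rho$ are constant linear combinations of the maximal minors of the first $2N-1$ rows.

One of these rows is the constant $(\theta_0,-\theta_0)$, and the others have at most simple poles at $0$ and $\infty$. So the minors have poles of order at most $2N-2$ there, and no other poles in $\Omega$. At $z=\pm1$ these rows have rank at most $N$, so the minors vanish to order at least $N-1$. Put
\[
\delta=\Delta/(z-1/z)^{N-1}.
\]
Then $\delta$ and $\delta\rho$ are holomorphic on $\Omega\setminus\{0,\infty\}$, with poles of order at most $N-1$ at $0$ and $\infty$. Swapping the two blocks of columns, changing the signs of $2N-1$ rows, and adding $(\theta_0,-\theta_0)$ to the last row gives $\Delta(1/z)=(-1)^{N-1}\Delta(z)$. Thus $\delta$ is a function of $u$, holomorphic on $\CC\setminus O$.

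At $q=1$, $\delta$ is a polynomial in $u$ that does not depend on $x'$. It is not zero. Indeed, a solution $(w,\tilde w)$ of the homogeneous system satisfies $\tilde w=K(z)w$ and $w=\bar K(z)\tilde w$, hence $s(z)w=w$, as well as $\theta_0w=0$. For real $z\ne1$ near $1$ this forces $w=0$. We may therefore choose $\xi$ and $O$ so that this polynomial has no zeros in the closure of $O$.

By continuity, for $(x',q)$ near $(\xi,1)$ the function $\delta$ has winding number zero along the boundary of each disc. By the argument principle, the number of its zeros in $\CC\setminus O$ equals the order of its pole at $u=\infty$. Let $p(u)$ be the monic polynomial with these zeros. Then $p/\delta$ is holomorphic on $\Omega$. By Lemma \ref{L-local}, $p\Psi$ has no poles where $u\in O$, and it equals $(p/\delta)G\,\delta\rho$ on $\Omega$. So it has degree at most $N-1$ in $z$.

The condition that $p\Psi$ have degree at most $N-1$ is a homogeneous linear system over $\FF$ for the $N$ coefficients of $p$. It has a non-zero solution at the generic point of an open set of $(x',q)$, so it has one over $\FF$.
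\end{proof}

\subsection{The least denominator}
The $W$-invariant Laurent polynomials with coefficients in $\CC[q]$ form a polynomial ring, in $q$ and the elementary symmetric functions of $x_i+1/x_i$. The condition that $Z\Psi$ be a Laurent polynomial over $\CC[q]$ consists of lower bounds on the orders of vanishing of $Z$ along hypersurfaces. So the elements of this ring that satisfy it are the multiples of a single element $Z_*$, which we call the \emph{least denominator}. We define it in the same way when $q=q_0$ is fixed.

\begin{lemma}\label{L-den}
In both cases $Z_*$ does not vanish at $(x^0,q_0)$. For variable $q$, if $p\in\FF[u]$ and $p\Psi$ is a Laurent polynomial in $z$, then $Z_*$ divides $p$ in $\FF[u]$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-Psi}, $\Psi$ has a denominator that does not vanish at $(x^0,q_0)$. The product of its images under $W$ has the same property and is a multiple of $Z_*$. This proves the first claim.

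Let $D$ be an irreducible hypersurface in $(\CC\setminus\{0\})^L\times\CC$ whose equation involves $x_1$. Let $\mu\ge0$ be the largest order of a pole of $\Psi$ along the hypersurfaces $wD$, $w\in W$. We claim that $\mu$ is attained on $D$ or on $r_0D$. There are three cases.

Suppose that the orbit consists of hypersurfaces $x_i=q^ex_j^{\pm1}$ with $i<j$ and $e\in\{0,\pm1\}$. Moving $x_i$ to the first position uses only matrices $\cR$ with arguments $x_i/x_l$, $l<i$, which are regular and invertible at the generic point of such a hypersurface. So we may take $i=1$, and Lemma \ref{L-local}(1) gives $\mu=0$.

Suppose that $D=\{x_1=\zeta\}$ for a constant $\zeta$. The same argument shows that the order of the pole along $x_j=\zeta$ does not depend on $j$, and likewise for $1/\zeta$.

In all other cases, the matrices that define $\sigma_0,\dots,\sigma_L$ are regular and invertible at the generic point of every $wD$. So the order is constant on the orbit, and the claim follows.

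Since $p$ is invariant under $r_0$, it vanishes along $D$ to order at least $\mu$, and this order is even if $D=\{x_1=\pm1\}$. The order of $Z_*$ along $D$ is $\mu$, rounded up to an even number if a reflection fixes $D$ pointwise. As $\mu=0$ for $x_1=x_j^{\pm1}$, rounding occurs only for $x_1=\pm1$. Hence $Z_*$ divides $p$.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{T1}]
The Laurent polynomial $F=Z_*\Psi$ is fixed by all $\sigma_k$. By Lemmas \ref{L-count} and \ref{L-den}, it has degree at most $N-1$ in $x_1$. For generic $q$, the matrix $\cR(z)$ is bounded at $z=0,\infty$, so the equations $\sigma_kF=F$ give the same bound in $x_2,\dots,x_L$.

Now set $q=q_0$. By Proposition \ref{P-normal}, $F$ defines an invariant functional $\varphi$, and $\varphi[\mC(1)^L]=Z_*(x^0,q_0)\ne0$. For any invariant functional, Lemma \ref{L-Psi} gives $F=\langle F\rangle\Psi$. At $x=x^0$ this is \eqref{main}.
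\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S3}

\subsection{Construction of the functional for one current}
The monomials $\hh^{n_0}\gen_1^{n_1}\cdots\gen_N^{n_N}$ are a basis of $\calN$ over $\CC[q]$. This follows from the diamond lemma \cite{Ber}: the only overlap that involves $\hh$ non-trivially is $\gen_N\gen_j\gen_1$, and both ways of ordering it give $q^3\gen_1\gen_j\gen_N+q(1-q)\hh^2\gen_j$.

Substitution shows that $\mY(x)$ satisfies \eqref{ZF0} and \eqref{ZF1}, and therefore \eqref{ZF}. We have $\mS(x)=\mS(1/x)$, and for every cut $k$ formula \eqref{Lambda} gives
\begin{equation}\label{lin}
\begin{aligned}
\Lambda_k(x)\mY(x)-\Lambda_k(1/x)\mY(1/x)&=(x^{-1}-x)(\theta_kB\mY-\hh),\\
\bar\Lambda_k(x)\mY(x)-\bar\Lambda_k(1/x)\mY(1/x)&=(x-x^{-1})(\theta_k\bar B\mY+\hh).
\end{aligned}
\end{equation}
So if $\psi$ satisfies \eqref{WV-small}, then $F=\psi[\mY(x_1)\otimes\dots\otimes\mY(x_L)]$ is fixed by all $\sigma_k$.

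The next lemma takes the place of the consistency check in the recursive construction of \cite{BS}. Its proof is the usual argument of lifting relations in a flat deformation.

\begin{lemma}\label{L-exist}
If $\calG$ is connected, then it is a tree, and \eqref{WV-small} has a solution $\psi$ whose values are polynomials in $q$ that do not all vanish at $q_0$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_t$ be the linear forms $\theta_kB\mY-\hh$, one for each left block. Continue the list with the forms $\theta_k\bar B\mY+\hh$, one for each right block. A connected graph with $N-1$ edges has at most $N$ vertices, so there are at most $N$ forms, in $N+1$ variables.

At a common numerical zero $(Y,h)$ of the forms we have $(B+\bar B)Y=0$, and $Y$ determines $h$. So the common zeros form a space of dimension at most one. Hence there are exactly $N$ forms, they are linearly independent, and $\calG$ is a tree.

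Consider the map
\[
\Theta:(\calN_{L-1})^N\to\calN_L,\qquad \Theta(\mA_1,\dots,\mA_N)=\sum_{i\le t}\lambda_i\mA_i+\sum_{i>t}\mA_i\lambda_i .
\]
Its matrix is polynomial in $q$, and we have to show that it is not onto over $\CC(q)$. At $q=1$ the algebra $\calN$ is a polynomial ring. There $\Theta$ has a one-dimensional cokernel, and its kernel is spanned by the Koszul relations, which have $\mA_i=\lambda_j\mA$, $\mA_j=-\lambda_i\mA$ and all other entries zero. It is enough to extend each of them to an element of the kernel with coefficients that are rational in $q$ and regular at $q=1$. Then the generic kernel is at least as large as the kernel at $q=1$.

For $i\le t<j$ we take $\mA_i=\mA\lambda_j$ and $\mA_j=-\lambda_i\mA$.

For $i,j\le t$, put $\ell(x)=K(x)\mY(x)-\mY(1/x)$. By Lemma \ref{L-K} and \eqref{lin}, for a generic number $x$ the entries of $\ell(x)$ have the same span as $\lambda_1,\dots,\lambda_t$. Fix generic $x,y$, apply both sides of \eqref{RE} to $\mY(x)\otimes\mY(y)$, and use \eqref{ZF}. The terms $\mY(1/x)\otimes\mY(1/y)$ cancel, and we are left with
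\begin{multline*}
\cR(y/x)K_1(y)\cR(xy)\big(\ell(x)\otimes\mY(y)\big)-\ell(x)\otimes\mY(1/y)\\
=K_1(x)\cR(xy)\big(\ell(y)\otimes\mY(x)\big)-\cR(y/x)\big(\ell(y)\otimes\mY(1/x)\big).
\end{multline*}
Each entry of this identity is a relation $\sum_{i\le t}\lambda_i\mA_i=0$ in $\calN_2$ that is regular at $q=1$. There $\cR$ is the flip, and the entry $(k,l)$ becomes the relation $\ell_k(x)\cdot\ell_l(y)-\ell_l(y)\cdot\ell_k(x)=0$. Linear combinations of these, multiplied on the right by $\mA$, are the required extensions. The case $i,j>t$ is symmetric.

So there is a non-zero functional over $\CC(q)$ that vanishes on the image of $\Theta$. We rescale it so that its values on the basis are polynomials without a common factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $q=q_0$. By Lemma \ref{L-exist} there is a non-zero solution $\psi$. For any such solution $F\ne0$, because the coefficients of $F$ include the values of $\psi$ on all words. By Lemma \ref{L-Psi}, $F=Z\Psi$ with
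\[
Z=\psi\Big[\prod_{i=1}^L\big(\gen_1+\dots+\gen_N+(x_i+x_i^{-1})\hh\big)\Big]\ne0 .
\]
We claim that $Z$ is the least denominator of $\Psi$, up to a constant. This is clear if $Z$ is constant. Otherwise $Z$ is a non-constant affine function of the elementary symmetric functions of $x_i+1/x_i$. So it is prime in the ring of invariants, and we only have to exclude that $\Psi$ is a Laurent polynomial.

If it were, then comparing degrees in $F=Z\Psi$ would show that $\Psi$ does not depend on $x_1$. The coefficients of $x_1$ and $x_1^{-1}$ in $F$ would then be equal and non-zero. But the first is supported on $\tau_1=N$, and the second on $\tau_1=1$. This proves the claim.

By Lemma \ref{L-den}, $\psi[\mS^L]=Z(x^0)\ne0$. As this holds for every non-zero solution, the solutions form a line. The formula for $P$ is $F=Z\Psi$ at $x^0$. For the current, put $\mathbf D=\sum_{i>k}\mY_i$ and $\mathbf E=\sum_{i\le k}\mY_i$, and note that \eqref{small} gives $\mathbf D\mathbf E-q\mathbf E\mathbf D=(1-q)\hh\mS$.
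\end{proof}

\subsection{Merging the species}
For a standard boundary and a cut $k$, define cuts $k_-\le k_+$ as follows.
\begin{itemize}
\item If $s_1\le k<s_2$ or $f_2\le k<f_1$, then $\{k_-,k_+\}=\{k,\ s_1+f_1-1-k\}$.
\item If $s_2\le k<f_2$, then $k_-=k_+=k$ in the first variant, and $(k_-,k_+)=(s_2,f_2-1)$ in the second.
\end{itemize}
The table of rates gives
\begin{equation}\label{flux}
(1+c)(1+d)\,\theta_kB=\begin{cases}
(1+c)(\theta_0-\theta_k),&k<s_1,\\
\theta_0-\theta_{k_-}+cd\,\theta_{k_+},&s_1\le k<f_1,\\
d(1+c)\,\theta_k,&k\ge f_1 .
\end{cases}
\end{equation}
In the middle case, $k$, $k_-$ and $k_+$ lie in one block. Hence for every component $\Gamma$ the span of $\theta_k$, $k\in\Gamma\cup\{0\}$, is preserved by $B$, and likewise by $\bar B$. This means that $\Pi B=B^\Gamma\Pi$ and $\Pi\bar B=\bar B^\Gamma\Pi$ for some generators $B^\Gamma,\bar B^\Gamma$, where $\Pi$ is the matrix that merges the species.

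The rows $k\in\Gamma\cup\{0\}$ of $\Lambda$ form the matrix $\Lambda^\Gamma\Pi$. So Lemma \ref{L-K} gives $\Pi K=K^\Gamma\Pi$ with $K^\Gamma(x)=\Lambda^\Gamma(1/x)^{-1}\Lambda^\Gamma(x)$. Since $\Pi$ is onto and $\Pi\otimes\Pi$ intertwines the matrices $\cR$, the matrix $K^\Gamma$ solves \eqref{RE}. The same applies on the right.

Thus the merged process is integrable and its graph is connected. Its stationary distribution is unique, because the image of a configuration that is accessible from everywhere has the same property. By Lemma \ref{L-Psi}, its vector $\Psi^\Gamma$ equals $\Pi^{\otimes L}\Psi$.

\begin{proof}[Proof of Theorem \ref{T3}]
For each component take the functional from Lemma \ref{L-exist}, scaled so that $\psi[\mS^L]=1$ at $q_0$. This extends $Z^\Gamma$ to a polynomial in $q$ such that $Z^\Gamma\Psi^\Gamma$ has degree at most $1$ in every variable. Let $Z=\prod_\Gamma Z^\Gamma$.

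The marginal $\rho$ is determined by $\theta_0\rho=1$ and by the numbers $\theta_k\rho$, and for $k\in\Gamma$ the number $\theta_k\rho$ is a sum of entries of $\Psi^\Gamma$. So $Z\rho$ has degree at most $m$ in $x_1$. By Lemma \ref{L-local}, the same is true of $Z\Psi$. By Lemma \ref{L-den}, the denominator of $Z/Z_*$ does not involve $x_1$, and by symmetry it does not involve any $x_i$.

Hence $Z\Psi$ is a Laurent polynomial over $\CC(q)$. As in the proof of Theorem \ref{T1}, it has degree at most $m$ in every variable. Its coefficients are regular at $q_0$ by Lemma \ref{L-Psi}. Proposition \ref{P-normal} and Lemma \ref{L-Psi} now give the existence and uniqueness of $\varphi$, and \eqref{main}.

Next fix $q=q_0$. Any invariant functional corresponds to $Z'\Psi$, where $Z'$ is $W$-invariant and of degree at most $m$ in every variable. Each $Z'\Psi^\Gamma$ is then a Laurent polynomial. So by the proof of Theorem \ref{T2}, each $Z^\Gamma$ divides $Z'$. If these are $m$ distinct primes, then $Z'/Z$ has degree $0$ and is a constant.

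Finally, suppose that the chain is irreducible. Let $\kappa=s_2-s_1+1$ be the number of pairs $\{j,s_1+f_1-j\}$ exchanged by the left boundary, and let $\bar\kappa$ be this number for the right boundary. By \eqref{flux}, $\calG$ has at most $2N-\kappa-\bar\kappa$ vertices. It is a forest with $N-1$ edges, so $m\le N+1-\kappa-\bar\kappa$.

Consider the graph on the species whose edges are these $\kappa+\bar\kappa$ pairs. It has at least $N-\kappa-\bar\kappa$ components. A transition between two different components always ends in $\{s_1,f_1\}$ or $\{s_2,f_2\}$, for one of the two boundaries. By irreducibility there are at most four components, so $m\le5$.
\end{proof}

\section{Conclusions}
We have shown that integrability of the boundaries is enough for the stationary distribution of the multispecies ASEP, when it is unique, to be a linear functional on a quadratic algebra with at most $N(2N-1)$ generators. The boundary conditions on the functional are written directly in terms of the rates, and singular parameters need no separate treatment. For standard boundaries, the currents and the partition function are computed from the smaller algebra \eqref{small}.

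Two questions are not addressed. We do not represent the general functional in terms of $q$-oscillators, as is done for the examples in \cite{CEMRV,FRV}. We also do not treat boundaries with conserved quantities, for which the eigenvalue $1$ of $s(z)$ is not simple and the proof of Lemma \ref{L-local} does not apply.

\appendix
\section{The reflection equation}\label{App}

\begin{proof}[Proof of Lemma \ref{L-K}]
The matrix $(1-qz)\cR(z)$ sends a pair $(i,j)$ to
\[
(1-z)q^{[i<j]}\,(j,i)+(1-q)z^{[i\ge j]}\,(i,j),
\]
and this is valid also for $i=j$. Write $z=xy$, $w=y/x$, $K=K(x)$, $\tilde K=K(y)$. For $1\le j\le N+1$ let $D_j(z)$ be the diagonal matrix with entries $z^{[i\ge j]}$.

Multiply \eqref{RE} by $(1-qz)(1-qw)$. The entry in row $(i,j)$ and column $(k,l)$ of the left hand side is
\begin{multline*}
(1-z)(1-w)q^{[i<l]+[j<i]}K_{ik}\tilde K_{jl}+\delta_{jl}(1-q)^2\big(D_j(w)\tilde KD_j(z)K\big)_{ik}\\
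+(1-q)q^{[j<l]}\Big((1-z)w^{[i\ge j]}\tilde K_{il}K_{jk}+\delta_{il}(1-w)\big(\tilde KD_l(z)K\big)_{jk}\Big).
\end{multline*}
The same entry of the right hand side is
\begin{multline*}
(1-z)(1-w)q^{[k<l]+[j<k]}K_{ik}\tilde K_{jl}+\delta_{jl}(1-q)^2\big(KD_j(z)\tilde KD_j(w)\big)_{ik}\\
+(1-q)q^{[j<l]}\Big((1-z)w^{[k\ge l]}K_{il}\tilde K_{jk}+\delta_{jk}(1-w)\big(KD_k(z)\tilde K\big)_{il}\Big).
\end{multline*}
Note that
\[
q^{[i<l]+[j<i]}-q^{[k<l]+[j<k]}=\begin{cases}
(1-q)q\,\big([j<k<l]-[j<i<l]\big),&j<l,\\
(1-q)\big([l\le i\le j]-[l\le k\le j]\big),&j\ge l.
\end{cases}
\]
So for $j\ne l$ the difference of the two entries is $(1-q)q^{[j<l]}$ times an expression that does not contain $q$. If it vanishes for one $q\in(0,1)$, then it vanishes for all $q$.

For $j=l$, put
\[
Q_j=D_j(w)\tilde KD_j(z)K-KD_j(z)\tilde KD_j(w).
\]
The only non-zero entry of $D_{j+1}(z)-D_j(z)$ is $1-z$, in position $(j,j)$. Using this, the difference of the two entries becomes
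\[
(1-q)(Q_{j+1}-Q_j)_{ik}+(1-q)^2(Q_j)_{ik}=(1-q)(Q_{j+1}-qQ_j)_{ik}.
\]
So $Q_{j+1}=qQ_j$ for our value of $q$. But $Q_{N+1}=\tilde KK-K\tilde K$ and $Q_1=y^2Q_{N+1}$. Hence $(1-q^Ny^2)Q_{N+1}=0$, and all $Q_j$ vanish. Thus \eqref{RE} holds for all $q$.

Now fix $0\le k<N$ and multiply $Q_{k+1}=0$ on the left by $\theta_0$. Since $\theta_0K=\theta_0$, we get
\[
\theta_0D_{k+1}(y/x)K(y)D_{k+1}(xy)K(x)=\theta_0D_{k+1}(xy)K(y)D_{k+1}(y/x).
\]
Differentiate at $y=1$, using $K(1)=I$, $K'(1)=-2B$, $\theta_0B=0$ and $\theta_kBD_{k+1}(x)=B_k^+-xB_k^-$. The result is
\[
\big(\theta_k-(x^{-1}-1)(B_k^+-xB_k^-)\big)K(x)=\theta_k-(x-1)(B_k^+-x^{-1}B_k^-),
\]
that is, $\Lambda_k(1/x)K(x)=\Lambda_k(x)$. The matrix $\Lambda(1)$ has rows $\theta_0,\dots,\theta_{N-1}$, so $\Lambda$ is invertible near $x=1$.
\end{proof}

\end{document}
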